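# Classical and Quantum Superintegrability of Benenti Systems: A Gap Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all superintegrable Stäckel systems of Benenti type with $n\ge4$ degrees of freedom. The separation relations may contain arbitrary analytic functions, and the integrals may have any degree in the momenta. We prove that the number of additional independent integrals is $0$, $1$ or $n-1$. It equals $n-1$ only for the Richelot systems on spaces of constant curvature. It equals $1$ for four explicit families, for which we determine the whole algebra of integrals. The least degree of an additional integral in these families can be any odd number. We then show that the same gap holds after minimal quantization.

## 1 Introduction

Let $h_1,\dots,h_n$ be independent Poisson-commuting functions on $M=T^*Q$, $\dim Q=n$. Suppose that the integrals of $h_1$ which are polynomial in the momenta contain $n+r$, and no more, functionally independent functions. Then $0\le r\le n-1$. The Hamiltonian $h_1$ is *superintegrable* if $r\ge1$ and *maximally superintegrable* if $r=n-1$. In the quantum case the integrals are replaced by differential operators of finite order.

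The subject of this paper is the value of $r$ for Benenti systems. Błaszak and Marciniak [5, Theorem 3.3], extending [6], gave a sufficient condition for $r=n-1$ when the metric has constant curvature and the potential comes from a Laurent polynomial. A wider sufficient condition follows from the integrals of Jacobi and Richelot for Abel's equations. It was obtained by Tsiganov [13] and leads to the generic second order systems of Kalnins, Kress and Miller [10]. Tsiganov also sorted superintegrable Stäckel systems by the type of Abelian integrals in their angle variables [14], and constructed systems with rational integrals from divisors with multiple points [15]. These works construct integrals. We know of no earlier result that bounds $r$ from above for general Benenti systems without restricting the degree, or that lists the systems with $0<r<n-1$. Here we determine $r$ for every analytic Benenti system with $n\ge4$.

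The paper has the following plan. Section 2 introduces the systems and attaches a space of Abelian differentials to their integrals. In Section 3 we state the classification (Theorem 3.1), construct the integrals and give examples. The next three sections prove necessity. Section 4 studies periods of the separation curves, Section 5 shows that a single additional integral makes the system algebraic, and Section 6 completes the proof by locating the poles of the integrals on an algebraic group. Section 7 deals with quantization (Theorem 7.1). Except in Remark 3.6, we assume $n\ge4$.

## 2 Benenti systems and their polynomial integrals

Let $U_1,\dots,U_n\subset\mathbb C$ be disjoint discs and $Q=U_1\times\dots\times U_n$. Let $f_i,\sigma_i$ be holomorphic on $U_i$, with $f_i$ nowhere zero. A *Benenti system* on $M=T^*Q$ is given in canonical coordinates $(\lambda,\mu)$ by the separation relations
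$$\sigma_i(\lambda_i)+\sum_{j=1}^nh_j\lambda_i^{n-j}=\tfrac12f_i(\lambda_i)\mu_i^2,\qquad i=1,\dots,n.\tag{2.1}$$
Real-analytic systems are included by complexification. Adding one polynomial of degree at most $n-1$ to all the $\sigma_i$ only shifts the $h_j$ by constants. We call this a *trivial shift*. Put
$$h(\lambda)=\sum_jh_j\lambda^{n-j},\quad\rho_i=\sigma_i+h,\quad w_i=(2f_i)^{-1/2},\quad y_i=f_i\mu_i,\quad p_i=w_iy_i,\quad\Delta_i=\prod_{l\ne i}(\lambda_i-\lambda_l).$$
Thus $p_i^2=\rho_i(\lambda_i)$ and $y_i^2=2f_i\rho_i$. A prime denotes the derivative in $\lambda$ with the $h_j$ fixed.

Let $\xi_j=\{\,\cdot\,,h_j\}$, and let $\partial_i$ be the derivative in $\lambda_i$ in the coordinates $(\lambda_1,\dots,\lambda_n,h_1,\dots,h_n)$. Differentiating (2.1) in the momenta gives
$$y_i\partial_i=\sum_j\lambda_i^{n-j}\xi_j,\qquad\xi_1=\sum_i\frac{y_i}{\Delta_i}\partial_i.\tag{2.2}$$

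**Definition 2.1.** Let $\mathcal I$ be the algebra of functions that are polynomial in $\mu$, holomorphic in $\lambda$ and commute with $h_1$. A subalgebra $\mathcal A\subset\mathcal I$ is *admissible* if it contains $\mathbb C[h_1,\dots,h_n]$ and is stable under all $\xi_j$ and under $\tau:\mu\mapsto-\mu$. We write $n+r(\mathcal A)$ for the generic rank of the differentials of its elements, and $r=r(\mathcal I)$.

The algebra $\mathcal I$ is admissible. Restriction to smaller discs preserves admissibility and $r(\mathcal A)$, and we use this freely. The next lemma extends the algebraic dependence of integrals proved for surfaces by Matveev [11].

**Lemma 2.2.** *The elements of $\mathcal A$ of degree at most $\ell$ in $\mu$ form a space of dimension $O(\ell^{\,n+r(\mathcal A)})$. Hence $\mathcal A$ has transcendence degree $n+r(\mathcal A)$.*

*Proof.* Expand $F\in\mathcal A$ in monomials $x^A\mu^B$, where $x=\lambda-\lambda^0$. Order the monomials by decreasing $|B|$, then by increasing $|A|$, then lexicographically. Let $e(F)=(A,B)$ be the exponent of the first one.

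The part of $F$ of that bidegree is a Killing tensor of the constant metric obtained by freezing the coefficients at $\lambda^0$. Such a tensor has coefficients of degree at most its valence, so $|A|\le|B|$.

Functions with linearly independent exponents are functionally independent. Indeed, the matrix of their derivatives along the fields $x_i\,\partial/\partial x_i$ and $\mu_i\,\partial/\partial\mu_i$ has a minor with nonzero first term. So all exponents lie in a lattice of rank at most $n+r(\mathcal A)$. The dimension of a space of integrals equals the number of exponents occurring in it, which gives the bound. ∎

Let $\mathcal M$ be the field of meromorphic functions on $Q$. Put $\mathbf k=\mathbb C(h_1,\dots,h_n)$ and $L=\mathcal M(p_1,\dots,p_n)$. Every element of $L$ is uniquely a sum $\sum_Jc_Jp^J$ over subsets $J\subset\{1,\dots,n\}$, where $p^J=\prod_{i\in J}p_i$ and $c_J\in\mathcal M(h_1,\dots,h_n)$.

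The common kernel of the $\partial_i$ in $L$ is $\mathbf k$. To see this, note that each term of an element of the kernel lies in the kernel, so $c_J^2\prod_{i\in J}\rho_i(\lambda_i)\in\mathbf k$. For $i\in J$ and $c_J\ne0$, this function of $h$ has odd order along the hyperplane $\rho_i(\lambda_i)=0$. That is impossible, because the hyperplane moves with $\lambda_i$.

**Lemma 2.3.** *There is a $\mathbf k$-space $W$ of dimension $r(\mathcal A)$, consisting of polynomials in $\lambda$ of degree at most $n-2$, with the following property. For any reduced echelon basis $P_\nu$ of $W$, with any choice of pivots, there are fields $\eta_\nu\in\{\xi_2,\dots,\xi_n\}$, linearly independent over $L$ on $\mathcal A$, such that*
$$\partial_iF=\sum_\nu\frac{P_\nu(\lambda_i)}{y_i}\,\eta_\nu F,\qquad F\in\mathcal A.\tag{2.3}$$

*Proof.* Consider the $L$-span of the polynomials $\sum_{j\ge2}\lambda^{n-j}\xi_jF$, $F\in\mathcal A$. By (2.2) it has dimension $r(\mathcal A)$. It is stable under the $\partial_i$, because the $\xi_j$ commute and preserve $\mathcal A$. So its reduced echelon bases have coefficients in $\mathbf k$. Take for $\eta_\nu$ the fields in the pivot positions. ∎

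For $P\in W$ we put $\omega_P=\sum_iP(\lambda_i)\,d\lambda_i/y_i$.

## 3 Superintegrable Benenti systems

**Theorem 3.1.** *For every Benenti system (2.1) with $n\ge4$, the number $r$ is $0$, $1$ or $n-1$.*

*(a) $r=n-1$ if and only if*

- (R) *$f_i=f$ and $\sigma_i=\sigma$ for all $i$, where $f$ is a polynomial of degree at most $n+1$ and $f\sigma$ is a polynomial of degree at most $2n$.*

*(b) $r=1$ if and only if* (R) *fails and, after a trivial shift, the system is one of*

- (I) $f_i=c_i\,N(\lambda)^{-2}$, $\ \sigma_i=0$;
- (II) $f_i=c_i\,(\lambda-e)^{n+1}N\big(\tfrac1{\lambda-e}\big)^{-2}$, $\ \sigma_i=0$;
- (III) $f_i=c_i$, $\ \sigma_i=d_i$;
- (IV) $f_i=c_i\,(\lambda-e)^{n+1}$, $\ \sigma_i=d_i\,(\lambda-e)^{n-1}$.

*Here $N\neq0$ is a polynomial, and $c_i\ne0$, $d_i$, $e$ are constants.*

*(c) If $r=1$, then $\mathcal I=\mathbb C[h_1,\dots,h_n,F]$, with $F$ given by (3.2) below.*

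The necessity in (a) and (b) is contained in the following statement, proved in Sections 4–6. Part (c) is proved at the end of Section 6.

**Proposition 3.2.** *Let $\mathcal A$ be admissible and $r(\mathcal A)\ge1$. Then either $r(\mathcal A)=n-1$ and* (R) *holds, or $r(\mathcal A)=1$ and one of* (I)–(IV) *holds after a trivial shift.*

*Proof of sufficiency in Theorem 3.1.* Case (R) is known [13], and we recall a short argument. The polynomial $R=2f(\sigma+h)$ has degree at most $2n$. Let $R_{2n}$ be its coefficient of $\lambda^{2n}$. Define polynomials $\mathsf u,\mathsf v,\mathsf w$ by
$$\mathsf u=\prod_i(\lambda-\lambda_i),\qquad\mathsf v(\lambda_i)=y_i,\quad\deg\mathsf v\le n-1,\qquad R=\mathsf v^2+\mathsf u\mathsf w.$$
By (2.2), the flow of $h_1$ is
$$\dot{\mathsf u}=-\mathsf v,\qquad2\dot{\mathsf v}=\mathsf w-R_{2n}\mathsf u,\qquad\dot{\mathsf w}=R_{2n}\mathsf v.$$
So the coefficients of $\mathsf w+R_{2n}\mathsf u$ are integrals, and they are quadratic in $\mu$.

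A tangent vector annihilating these integrals and all $h_j$ satisfies $\mathsf v\,\delta\mathsf v+\dot{\mathsf v}\,\delta\mathsf u=0$. Take $\mu_2=\dots=\mu_n=0$ and $\mu_1$ large. Then $\mathsf v$ has the zeros $\lambda_2,\dots,\lambda_n$, at which $\dot{\mathsf v}(\lambda_i)=R'(\lambda_i)/(2\Delta_i)\ne0$. Thus $\mathsf v$ divides $\delta\mathsf u$, and the tangent vector is a multiple of $\xi_1$. Hence $r=n-1$.

In cases (I) and (II) let $m=\deg N$ and put, respectively,
$$w=N(\lambda),\qquad w=(\lambda-e)^{-(n+1)/2}N\big(\tfrac1{\lambda-e}\big),$$
so that $f_i=c_i/w^2$. We solve
$$hS'+\tfrac12h'S=Pw,\qquad P\text{ a polynomial of degree at most }n-2.\tag{3.1}$$

In case (I), let $S$ be a polynomial of degree at most $m$. The left side has degree at most $m+n-2$, and divisibility by $N$ imposes $m$ linear conditions.

In case (II), let $S$ be $(\lambda-e)^{-(n-1)/2}$ times a polynomial of degree at most $m$ in $1/(\lambda-e)$. The left side is then $(\lambda-e)^{-(n+1)/2}$ times a Laurent polynomial in $\lambda-e$ with exponents in $[-m,n-2]$. So (3.1) again imposes $m$ linear conditions.

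In both cases there are $m+1$ unknowns. We choose a solution $S\ne0$ whose coefficients are polynomials in the $h_j$ with no common factor, and set
$$F=\sum_{i=1}^n\frac{S(\lambda_i)}{w(\lambda_i)}\,\mu_i.\tag{3.2}$$
Then $\partial_iF=2P(\lambda_i)/y_i$ with $P\ne0$. Therefore $F$ is independent of the $h_j$, and $\xi_1F=2\sum_iP(\lambda_i)/\Delta_i=0$.

In cases (III) and (IV) the same formula with $m=0$ gives the integrals $\sum\mu_i$ and $\sum(\lambda_i-e)\mu_i$. Thus $r\ge1$ in (I)–(IV). If (R) fails, Proposition 3.2 gives $r=1$. ∎

For the class studied in [5] we obtain a complete answer.

**Corollary 3.3.** *Let $f_i=f$ be a polynomial of degree $m\le n+1$ vanishing to order $m_0\ge0$ at the origin. Let $\sigma_i=\sum_{k\in I}\alpha_k\lambda^k$, with $I\subset\mathbb Z$ finite and $\alpha_k\ne0$. If $I\subset\{-m_0,\dots,2n-m\}$, the system is maximally superintegrable. Otherwise it has no additional polynomial integral.*

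**Example 3.4.** For $f_i=c_i\lambda^{-2}$ and $\sigma_i=0$ we have $S=2h_n-h_{n-1}\lambda$. The additional integral is cubic:
$$F=2h_n\sum_i\frac{\mu_i}{\lambda_i}-h_{n-1}\sum_i\mu_i.$$

**Example 3.5.** Take the monomial metrics $f_i=\lambda^j$, $j\in\mathbb Z$, with $\sigma_i=0$. Then

- $r=n-1$ for $0\le j\le n+1$;
- $r=1$ for $j=-2m$ and $j=n+1+2m$, where $m\ge1$;
- $r=0$ for all other $j$.

For $j=-2m$, the function $S$ is the Taylor polynomial of degree $m$ of $h_n^{m+1/2}h(\lambda)^{-1/2}$ at $0$. Its coefficients are forms of degree $m$ in the $h_j$. They have no common factor, since the first is $h_n^m$ and the last contains $h_{n-1}^m$. By Theorem 3.1(c), the least degree of an additional integral is exactly $2m+1$.

**Remark 3.6.** The condition $n\ge4$ is needed. Let $n=3$ and $\sigma_i=0$, and let the $w_i$ be positive integers. The function $Z=\prod_i\big(2\sqrt{h_1}\,p_i+h'(\lambda_i)\big)^{w_i}$ satisfies $\partial_i\log Z=\sqrt{h_1}/y_i$. Its even part in $\sqrt{h_1}$ and $\sum\mu_i$ are two additional polynomial integrals, even when the $w_i$ differ.

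It also matters that the integrals are polynomial. Tsiganov's systems [15], obtained from (R) by $f_i=f/m_i^2$ with unequal positive integers $m_i$, have additional rational integrals. For $n\ge4$, Theorem 3.1 shows that they have $r\le1$.

## 4 Periods of the separation curves

From now on $\mathcal A$ is admissible and $r(\mathcal A)\ge1$. In Sections 4–6 we write $r$ for $r(\mathcal A)$.

Let $\Sigma_i$ be the set of pairs $(t,h)$ with $t\in U_i$ and $\rho_i(t)=\rho_i'(t)=0$. It is a connected manifold of dimension $n-1$. Call $(t,h)$ *regular* if $\rho_i''(t)\ne0$ and the rational map $h\mapsto W(h)$ to the Grassmannian is holomorphic at $h$. The indeterminacy locus has codimension at least two, so regular points form a dense open set.

The index $i$ is *tangent* if at every regular point all polynomials of $W(h)$ vanish at $t$. Otherwise it is *transversal*. In that case the vanishing fails on a dense open subset of $\Sigma_i$.

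Near a regular point $(t,h^0)$, the curve $p^2=\rho_i(\lambda)$ has a vanishing cycle $\gamma$ around the two zeros close to $t$. Since $n\ge4$, there is a nonempty open set of regular points at which $\rho_i$ has a further simple zero in $U_i$. One takes $h$ dominated by a large multiple of $(\lambda-t)^2(\lambda-t')$. At such a point let $\delta$ be a cycle around the further zero and one of the two close zeros.

For $h=h^0-\varepsilon$ and $g(\lambda,\varepsilon)$ holomorphic, the Picard–Lefschetz formula [1] gives
$$\oint_\gamma\frac{g\,d\lambda}p=\kappa\,g(t,0)+O(\varepsilon),\qquad\oint_\delta\frac{g\,d\lambda}p=\pm\frac{\log\varepsilon}{2\pi\sqrt{-1}}\oint_\gamma\frac{g\,d\lambda}p+\text{holomorphic},\tag{4.1}$$
with $\kappa\ne0$. Differentiating in $\varepsilon$, we get
$$\oint_\delta\frac{g\,d\lambda}{p^3}=\frac{\kappa'g(t,0)}\varepsilon+O(|\log\varepsilon|),\qquad\kappa'\ne0.\tag{4.2}$$

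**Lemma 4.1.** *If $i$ is tangent, then $\oint_\gamma P\,d\lambda/y_i\equiv0$ near every regular point, for all $P\in W$.*

*Proof.* Choose an echelon basis $P_\nu$ holomorphic at $h^0$. The periods $v_\nu(h)=\oint_\gamma P_\nu\,d\lambda/y_i$ are holomorphic and vanish at $h^0$. Let $z^0\in M$ be a point with $h=h^0$ and $\lambda_i=t$.

Represent $\gamma$ by a circle around $t$ of radius $\varrho$, a large multiple of $|h-h^0|^{1/2}$. On this circle $P_\nu=O(\varrho)$ and $|y_i|\asymp\varrho$. So the partial integrals $u_\nu(s)$ of $P_\nu\,d\lambda/y_i$ along it are $O(\varrho)$.

Move a point $z(s)$ near $z^0$ along $\gamma$, keeping $h$ and the other separation variables fixed. By (2.3), applied to $F\in\mathcal A$ and all its $\eta$-derivatives, the value of $F$ at $\exp\big(-\sum u_\nu(s)\eta_\nu\big)z(s)$ does not depend on $s$. Hence
$$F\circ\exp(-\zeta)=F,\qquad\zeta=\sum_\nu v_\nu\eta_\nu.$$
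This holds on an open set, and therefore on a neighbourhood of $z^0$.

Let $\mathfrak v$ be the ideal generated by the $v_\nu$ in the local ring at $z^0$. Since $\zeta v_\nu=0$, the field $\zeta$ maps $\mathfrak v^l$ into $\mathfrak v^{l+1}$. The identity $\zeta F=\frac12\zeta^2F-\frac16\zeta^3F+\cdots$ then shows that $\zeta F$ lies in every power of $\mathfrak v$. So $\zeta F=0$. The $\eta_\nu$ are independent on $\mathcal A$, whence $v_\nu=0$. ∎

**Lemma 4.2.** *Let $i$ be tangent. Then $r=1$, the function $\sigma_i$ is a polynomial of degree at most $n-1$, and $w_i$ has one of the forms*
$$N(\lambda),\qquad(\lambda-e)^{-(n+1)/2}N\big(\tfrac1{\lambda-e}\big)\tag{4.3}$$
*with $N$ a polynomial. The monic generator of $W$ is $P_{w_i}(h+\sigma_i)$. Here $P_w(h)$ is rational in $h$, is invariant under $h\mapsto ch$, and determines $w$ up to a constant factor.*

*Proof.* We drop the index $i$.

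*Step 1: the potential.* Put $m=n$ if $\sigma^{(n)}\not\equiv0$, and $m=n-1$ otherwise. Choose $t_0$ and $h^0$ so that $\sigma+h^0$ has a zero of order exactly $m$ at $t_0$. Let $\mathbb D$ be a small closed disc around $t_0$.

For general $h$ near $h^0$, the curve $p^2=\rho$ over $\mathbb D$ is a Milnor fibre in a versal deformation of $A_{m-1}$. Its homology is generated by cycles vanishing at regular points. By Lemma 4.1 the form $Pw\,d\lambda/p$ is exact for $P\in W$. The odd part of a primitive is $Sp$, with $S$ holomorphic on $\mathbb D$. Thus
$$Pw=T_hS,\qquad T_hS:=\rho S'+\tfrac12\rho'S.$$

Let $\mathcal H^0$ be the disc algebra of $\mathbb D$, and let $\mathcal H^1$ consist of the functions with derivative in $\mathcal H^0$. The operator $T_{h^0}:\mathcal H^1\to\mathcal H^0$ is injective with image $(\lambda-t_0)^{m-1}\mathcal H^0$. So the map
$$(S,P)\longmapsto T_hS-Pw,\qquad S\in\mathcal H^1,\quad\deg P\le m-2,$$
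is an isomorphism of Banach spaces at $h^0$, and hence for all $h$ near $h^0$.

If $m=n$, this forces $W=0$, a contradiction. So $\sigma$ is a polynomial of degree at most $n-1$. We absorb it into $h$ and take $h^0=(\lambda-t_0)^{n-1}$. There is then a unique monic $P_w(h)$ of degree $n-2$ with $P_ww\in\operatorname{Im}T_h$. It is holomorphic near $h^0$ and spans $W$. So $r=1$ and $P_w$ is rational in $h$. It is scale invariant because $T_{ch}=cT_h$.

*Step 2: an Euler–Poisson–Darboux equation.* Take $h=(\lambda-t)^{n-2}(\lambda-s)$ with $s,t$ near $t_0$. Then $T_hS$ is divisible by $(\lambda-t)^{n-3}$, so
$$P_w=(\lambda-t)^{n-3}\big(\lambda-t-(s-t)\chi\big)$$
with $\chi(s,t)$ rational. Put $a=n/2$, $b=1/2$ and
$$V(s,t)=\int_0^1z^{a-1}(1-z)^{b-1}w\big(t+z(s-t)\big)\,dz.$$
Let $V_0$ be the same integral with $a-1$ in place of $a$. The relation $\int_t^sP_ww\,d\lambda/\sqrt h=0$ reads $V=\chi V_0$. Integration by parts gives
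$$(s-t)V_t=(a+b-1)V-(a-1)V_0,\qquad(s-t)V_{st}+aV_t-bV_s=0.$$
Set $u=V_s/V$ and $v=V_t/V$. The first identity shows that $v$ is rational. The second becomes
$$(s-t)(v_s+uv)+av-bu=0,\qquad v_s=u_t.\tag{4.4}$$
Since $(s-t)v-b\not\equiv0$, the function $u$ is rational too. Both are determined by $P_w$. As $V(t,t)$ is a constant multiple of $w(t)$, we have $w'/w=(u+v)|_{s=t}$. So $P_w$ determines $w$ up to a factor.

*Step 3: factorization of $V$.* The closed form $u\,ds+v\,dt$ has no pole on the diagonal. Suppose it has a pole of order $l$ on an irreducible curve $\pi=0$ that is not a line $s=\text{const}$ or $t=\text{const}$. Its leading part is $g\,d\pi/\pi^l$. The most singular terms of (4.4) force $l=1$ and $g=1$. Let $\Pi(s,t)$ be the product of all such $\pi$.

If $v$ had a pole of order $l\ge1$ on a line $s=e$, then $u$ would have one of order at least $l+1$, and the term $uv$ in (4.4) could not cancel. If $v$ grew like $s^l$ as $s\to\infty$, with $l\ge1$, then $u$ would have degree at least $l-1$ in $s$, and again this term could not cancel. So $v-\Pi_t/\Pi$ does not depend on $s$, and
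$$V=A(t)B(s)\Pi(s,t),\qquad A'/A,\ B'/B\ \text{rational}.$$
Write $v_\infty(t)=\lim_{s\to\infty}v$ and $u_\infty(s)=\lim_{t\to\infty}u$. If $V$ has power growth $s^d$ as $s\to\infty$, respectively $t^{d'}$ as $t\to\infty$, then (4.4) gives
$$(d+a)v_\infty=0,\qquad\text{respectively}\qquad(d'+b)u_\infty=0.\tag{4.5}$$

*Step 4: the form of $w$.* Suppose first that $A'/A$ and $B'/B$ are polynomials. If $B'/B\ne0$, the leading term of (4.4) as $s\to\infty$ gives $v_\infty=0$. This forces $A'=0$. Then $d'\ge0$, and (4.5) gives $u_\infty=0$, which forces $B'=0$, a contradiction. The same argument applies with $A$ and $B$ exchanged. So $V$ and $w$ are polynomials.

Otherwise one of $A'/A$, $B'/B$ has a finite pole $e$. For a pole of $B'/B$, divide (4.4) by $u$ and put $s=e$. For a pole of $A'/A$, divide by $v$ and put $t=e$. We get, respectively,
$$A(t)\Pi(e,t)=c\,(t-e)^{-b},\qquad B(s)\Pi(s,e)=c\,(s-e)^{-a}.$$
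Since $a,b>0$, the two logarithmic derivatives have the same finite poles. Since $b=1/2$, each such pole is the only finite branch point of $A$, so there is just one. Hence $V$ is $(s-e)^{-a}(t-e)^{-b}$ times a Laurent polynomial in $s-e$ and $t-e$.

The branch point gives $v_\infty\ne0$, so $d=-a$ by (4.5). Then the leading coefficient of $V$ in $t$ tends to zero as $s\to\infty$. So $u_\infty\ne0$ and $d'=-b$. The Laurent polynomial is therefore a polynomial in $1/(s-e)$ and $1/(t-e)$. Putting $s=t$ gives the second form in (4.3). ∎

**Lemma 4.3.** *If all indices are tangent, then one of* (I)–(IV) *holds after a trivial shift.*

*Proof.* Shift so that $\sigma_1=0$, and let $P(h)$ be the monic generator of $W$. If all $\sigma_i$ vanish, the $w_i$ are proportional by Lemma 4.2. This is (I) or (II).

Suppose $g=\sigma_i\ne0$ for some $i$. Then $P$ is invariant under the homotheties of the $h$-space centred at $0$ and at $-g$. So it is invariant under $h\mapsto h+cg$.

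Let $h$ be general, and let $t$ be a zero of
$$E=(h'g-hg')/\gcd(g,g').$$
The linear system of these polynomials has no finite base point, so the zeros of $E$ are simple and are not zeros of $g$. For a suitable $c$, the polynomial $h+cg$ is a general polynomial with a double zero at $t$. By tangency $P$ vanishes at $t$. Hence $E$ divides $P$.

Let $g$ have $d$ distinct zeros. Then $\deg E=n-2+d$ if $\deg g<n-1$, and $\deg E=n-3+d$ if $\deg g=n-1$. Two possibilities remain:

- $g$ is constant, and $P\propto h'$;
- $g\propto(\lambda-e)^{n-1}$, and $P\propto(\lambda-e)h'-(n-1)h$.

These are the polynomials $P_w$ for $w=1$ and $w=(\lambda-e)^{-(n+1)/2}$. As $P$ is the same for all indices, we obtain (III) or (IV). ∎

## 5 Algebraicity of superintegrable Benenti systems

We now differentiate (2.3) by derivations of the field of coefficients. This device is modelled on the argument of Ax [2].

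**Lemma 5.1.** *The functions $w_i$, $\sigma_i$ and the coefficients of all elements of $\mathcal A$ are algebraic functions of $\lambda$.*

*Proof. Step 1: a differential field of finite transcendence degree.* By Lemma 2.2 there are $F_1,\dots,F_r\in\mathcal A$ such that $\mathcal A$ is algebraic over $\mathbf k(F_1,\dots,F_r)$. Take the field generated over $\mathbb C$ by the $\lambda_i$, the $\sigma_i$ and the coefficients of the $F_\nu$ as polynomials in $p$. Let $K$ be its algebraic closure in $\mathcal M$. Then $K(p)$ is algebraically closed in $\mathcal M(p)$, so $\mathcal A\subset K[p]$.

Write $F\in\mathcal A$ as $\sum F_Jp^J$ with $F_J\in K[h]$. Put $\Xi_iF=\sum_j\lambda_i^{n-j}\xi_jF\in K[p]$. By (2.2),
$$p_i\sum_J(\partial_iF_J)p^J+\tfrac12\rho_i'(\lambda_i)\sum_{J\ni i}F_Jp^{J\setminus i}=w_i\,\Xi_iF.\tag{5.1}$$

We claim that $\Xi_iF$ is not divisible by $p_i$ for some $F$. A linear relation among the $\eta_\nu$ that holds on $\mathcal A$ at one point persists along the flows of the $\xi_j$, since these fields commute and preserve $\mathcal A$. At a general point of the hypersurface $p_i=0$, one of the flows is transversal to it. So the $\eta_\nu$ are independent on $\mathcal A$ there. If the claim failed, (2.3) would show that every $P\in W$ vanishes at all zeros of $\rho_i$ in $U_i$. But for an open set of $h$ there are at least $n-1$ such zeros, while $\deg P\le n-2$. This proves the claim.

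For such an $F$, reduce (5.1) modulo $p_i$. It shows that $(\sigma_i'+h'(\lambda_i))/w_i$ has coefficients in $K$ modulo $p_i$. The polynomial $h'(\lambda_i)\in K[p]$ contains $p_l^2$ for $l\ne i$. Hence $w_i,\sigma_i'\in K$. Now (5.1) gives $\partial_iF_J\in K[h]$ for all $F$. So $K$ is stable under all $\partial_i$.

*Step 2: horizontal derivations.* A transcendence basis of $K$ over $\mathbb C(\lambda)$ satisfies a compatible algebraic system of first order equations. Near a general point, its linearization has a fundamental system of holomorphic solutions. After shrinking $Q$, each solution defines a derivation $D:K\to\mathcal M$ over $\mathbb C(\lambda)$ commuting with all $\partial_i$. An element of $K$ killed by all these $D$ is algebraic over $\mathbb C(\lambda)$.

Extend $D$ by $Dh_j=0$ and $Dp_i=D\sigma_i/(2p_i)$. It then commutes with the $\partial_i$ and with $\tau$. The algebra $\mathcal A$ has transcendence degree $r$ over $\mathbf k$, so on $\mathcal A$ we have $D=\sum c_\nu\eta_\nu$ with $c_\nu\in L$. Substituting this and (2.3) into $[D,\partial_i]F=0$, and using $[\eta_\nu,\eta_{\nu'}]=0$, we obtain
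$$P_\nu(\lambda_i)\left(\frac{Dw_i}{p_i}-\frac{w_i\,D\sigma_i}{2p_i^3}\right)=\partial_ic_\nu.\tag{5.2}$$

*Step 3: the data.* The functions $Dw_i$ and $D\sigma_i$ depend on $\lambda_i$ only. By (5.2), the form
$$P\left(\frac{Dw_i}{p}-\frac{w_i\,D\sigma_i}{2p^3}\right)d\lambda$$
has zero periods for every $P\in W$.

Let $i$ be transversal. Choose a regular point at which $\delta$ exists and some $P\in W$ is holomorphic with $P(t)\ne0$. By (4.1) and (4.2), the period over $\delta$ gives $D\sigma_i(t)=0$. Varying $t$, we get $D\sigma_i\equiv0$. The period over $\gamma$ then gives $Dw_i\equiv0$. So $w_i$ and $\sigma_i$ are algebraic. For a tangent index they are algebraic by Lemma 4.2.

*Step 4: the integrals.* Now (5.2) reads $\partial_ic_\nu=0$ for all $i$, so $c_\nu\in\mathbf k$. The involution $\tau$ commutes with $D$ and anticommutes with $\eta_\nu$. Therefore $c_\nu$ is odd in $\mu$. Elements of $\mathbf k$ are even, so $c_\nu=0$. Thus every $D$ kills $\mathcal A$, and all coefficients are algebraic. ∎

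## 6 Poles of the integrals and the proof of necessity

We work over an algebraic closure $\bar{\mathbf k}$ of $\mathbf k$ and extend the scalars of $W$ to it. This field is abstractly isomorphic to $\mathbb C$, so local analytic arguments remain available.

Let $C_i$ be the smooth projective curve with function field $\bar{\mathbf k}(\lambda_i,y_i)$. Let $X=\prod C_i^\circ$, where the $C_i^\circ\subset C_i$ are sufficiently small dense open sets.

By Lemma 5.1, the elements of $\mathcal A$ are algebraic over $\bar{\mathbf k}(X)$. Let $\mathcal B\subset\bar{\mathbf k}(X)$ be the set of coefficients of their minimal polynomials. It has three properties.

1. The differential of each $\Phi\in\mathcal B$ lies in the span of the $\omega_P$, because (2.3) passes to conjugates.
2. The set $\mathcal B$ has transcendence degree $r$ over $\bar{\mathbf k}$.
3. Each $\Phi\in\mathcal B$ is integral over $\bar{\mathbf k}[\lambda_1,\dots,\lambda_n,1/q]$ for some nonzero $q\in\mathbb C[\lambda_1,\dots,\lambda_n]$.

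The third property expresses that the integrals are polynomial in the momenta. The polynomial $q$ does not depend on $h$.

**Lemma 6.1.** *There are a connected commutative algebraic group $G$ of dimension $r$ and a dominant morphism $\alpha=\sum\alpha_i:X\to G$, with $\alpha_i:C_i^\circ\to G$, such that:*

1. *$\alpha^*$ identifies the invariant 1-forms on $G$ with the forms $\omega_P$;*
2. *$\mathcal B\subset\bar{\mathbf k}(G)$;*
3. *however small the $C_i^\circ$ are, the complement of $\alpha(X)$ has codimension at least two.*

*Proof.* Any finite set of rational 1-forms on a curve is the pull-back of invariant forms on a generalized Jacobian, and the curve generates this Jacobian [12, Chapter V]. So there is a map $\alpha=\sum\alpha_i$ from $X$ to a product $\mathrm{Jac}$ of such groups, under which all $\omega_P$ come from invariant forms.

Choose $r$ independent elements of $\mathcal B$. The forms $\omega_P$ vanish on the irreducible components $\Gamma$ of their general fibres. The sets $\alpha(\Gamma)-\alpha(\Gamma)$ generate a closed connected subgroup $H$, which is a finite sum of such sets [7, §2.2]. Our invariant forms vanish on $H$, so they descend to $G=\mathrm{Jac}/H$.

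The closure $Z$ of the image of $X$ in $G$ has dimension at most $r$. Any $r$ of the factors already have an image of dimension $r$. Since $r<n$, the set $Z$ is invariant under the differences of the points of each $\alpha_i(C_i^\circ)$. These differences generate $G$. So $Z=G$ and $\dim G=r$, which gives (1). By (1), the differences of the points of any single $\alpha_i(C_i^\circ)$ generate $G$.

Fix the coordinates with indices $r+1,\dots,n-1$. There is a dense open $O\subset G$ such that, for each $x\in C_n^\circ$, the slice $C_1^\circ\times\dots\times C_r^\circ\times\{x\}$ is finite and étale over $O+\alpha_n(x)$. An irreducible divisor that misses all these open sets must be invariant under the differences of $\alpha_n(C_n^\circ)$, hence under $G$. This is absurd, and (3) follows.

Let $Y$ be the normalization of $G$ in the algebraic closure of $\bar{\mathbf k}(G)$ in $\bar{\mathbf k}(X)$. The map $\alpha$ factors through $Y$, and $\mathcal B\subset\bar{\mathbf k}(Y)$. Over $O+\alpha_n(x)$ the slice is a finite cover of $Y$, so $Y\to G$ is unramified in codimension one. By purity of the branch locus it is étale, and hence an isogeny for a suitable group structure on $Y$. The lifted map is again a sum, because its differential is. Replacing $G$ by $Y$ gives (2), and the proofs of (1) and (3) still apply. ∎

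**Lemma 6.2.** *If all elements of $\mathcal B$ are regular on $G$, then all indices are tangent.*

*Proof.* The affine group $\operatorname{Spec}\mathcal O(G)$ is a quotient of $G$ by a connected subgroup [8, Theorem 1]. Here it has dimension $r$, so $G$ is affine. Thus $G$ is a product of copies of $\mathbb G_m$ and $\mathbb G_a$.

Each form $P\,d\lambda/y_i$ is then a $\bar{\mathbf k}$-linear combination of logarithmic and exact differentials of rational functions on $C_i$. So its periods are algebraic functions of $h$. For a transversal index, (4.1) gives a period with infinitely many branches, a contradiction. ∎

**Lemma 6.3.** *If some $\Phi\in\mathcal B$ has a pole on $G$, then $r=n-1$ and* (R) *holds.*

*Proof. Step 1: poles lie on diagonals.* Let $\Theta$ be an irreducible polar divisor of $\Phi$, and let $q$ be its polynomial from the third property of $\mathcal B$. Shrink the $C_i^\circ$ so that $\lambda_i$ is étale on them, $y_i$ is regular and nonzero, and no factor of $q$ depending on a single variable vanishes on $X$.

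By Lemma 6.1, some component $E$ of $\alpha^{-1}(\Theta)$ dominates $\Theta$. Any such $E$ is a polar divisor of $\Phi$ on $X$. So it dominates a hypersurface $q_0=0$, where $q_0$ is an irreducible factor of $q$ with complex coefficients.

At a general point of $E$, pull back an invariant form conormal to $\Theta$. We get $0\ne P\in W$ and a scalar $\kappa$ with
$$P(\lambda_i)=\kappa\,y_i\,\partial_iq_0,\qquad i=1,\dots,n.\tag{6.1}$$
The $\lambda_i$ take at least $n-1$ distinct values there, so $\kappa\ne0$.

Suppose the $\lambda_i$ are all distinct on $E$. Since $\deg P\le n-2$, equation (6.1) gives
$$\sum_iy_i\,\partial_iq_0/\Delta_i=0\quad\text{on }E.$$
As $q_0$ has complex coefficients, the $h_j$ remain algebraically independent over the field generated over $\mathbb C$ by the $\lambda_i|_E$. By (2.1), so do the $y_i$. Hence all $\partial_iq_0$ vanish on $E$, which is impossible.

Therefore $q_0=\lambda_i-\lambda_j$ for some $i\ne j$. By (6.1), $P$ is proportional to $\prod_{l\ne i,j}(\lambda-\lambda_l)$. These polynomials span all polynomials of degree at most $n-2$, so $r=n-1$. The two remaining equations in (6.1) show that
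$$\lambda_i=\lambda_j,\qquad y_i=-y_j\qquad\text{on }E.\tag{6.2}$$

*Step 2: inversion of the Abel map.* Number the indices so that one such $E$ has $(i,j)=(1,2)$. Then $C_1$ and $C_2$ are identified by (6.2), and $\alpha_1+\alpha_2$ equals a constant $c$ on $E$. So $\Theta$ is the closure of $c+\sum_{l\ge3}\alpha_l(C_l^\circ)$.

Consider the generically finite map $\beta=\sum_{l\ge2}\alpha_l$ on $C_2\times\dots\times C_n$. We claim:

> If $\beta(x)=\tilde g=\beta(\tilde x)$ with $\tilde g\in G$ general, then the sets $\{(\lambda_l,y_l)\}_{l\ge2}$ and $\{(\tilde\lambda_l,\tilde y_l)\}_{l\ge2}$ coincide.

Let $x_1\in C_1$ have the coordinates $(\tilde\lambda_2,-\tilde y_2)$. Then
$$\alpha(x_1,x)=c+\sum_{l\ge3}\alpha_l(\tilde x_l)$$
is a general point of $\Theta$. So $(x_1,x)$ satisfies (6.2) for some pair of indices. The values $\lambda_2,\dots,\lambda_n$ are distinct, so the pair contains the index $1$. Thus $(\tilde\lambda_2,\tilde y_2)=(\lambda_{l_0},y_{l_0})$ for some $l_0\ge2$.

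Regard $\tilde x$ locally as a function of $x$. Cancelling the equal terms in the pull-backs of the invariant forms, we get
$$\sum_{l\ge2,\ l\ne l_0}\frac{P(\lambda_l)\,d\lambda_l}{y_l}=\sum_{l\ge3}\frac{P(\tilde\lambda_l)\,d\tilde\lambda_l}{\tilde y_l}\qquad\text{for all }\deg P\le n-2.$$
At a given point, the choice $P=\prod_{l\ge3}(\lambda-\tilde\lambda_l)$ shows that the two sets of $\lambda$'s agree. The same identity then shows that the corresponding $y$'s agree. This proves the claim.

*Step 3: absence of ramification.* The claim excludes any divisor $E'\subset C_2\times\dots\times C_n$ with the following properties at its general point:

- $\beta$ is regular and its Jacobian vanishes;
- $\beta|_{E'}$ is an immersion;
- the pairs $(\lambda_l,y_l)\in\mathbb P^1\times\mathbb P^1$ are distinct.

Indeed, near such a point $\beta$ is a branched cover of degree at least two. So there are nearby general points $x\ne\tilde x$ with the same image. By the claim and their closeness, they have the same pairs in the same order. A general point of $C_l$ is determined by its pair, so $x=\tilde x$, a contradiction.

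The Jacobian of $\beta$ is $\det(\lambda_l^s/y_l)$, with $0\le s\le n-2$. A component of $\{\lambda_l=\lambda_{l'}\}$ on which $y_l\ne\pm y_{l'}$ would be an excluded divisor. So all branches of $y_2^2,\dots,y_n^2$ coincide, and they define one rational function $R(\lambda)$. By (6.2), $y_1^2=R(\lambda_1)$ as well. Comparing the coefficients of the $h_j$ in $R=2f_i(\sigma_i+h)$, we find that $f_i=f$ and $\sigma_i=\sigma$ are rational and independent of $i$.

Finally, suppose that all the forms $\lambda^s\,d\lambda/y$, $0\le s\le n-2$, vanish at a point of the curve $y^2=R(\lambda)$. Then $\alpha_2$ extends regularly to this point, and fixing $x_2$ there gives an excluded divisor. These forms do have a common zero over every finite pole of $R$. They also have one over $\infty$ if $\deg R>2n$. So $R=2f(\sigma+h)$ is a polynomial of degree at most $2n$. This is (R). ∎

*Proof of Proposition 3.2.* If an element of $\mathcal B$ has a pole on $G$, apply Lemma 6.3. Otherwise apply Lemmas 6.2, 4.2 and 4.3. ∎

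*Proof of Theorem 3.1(c).* Take $\mathcal A=\mathcal I$ with $r=1$. By Lemma 6.3, all elements of $\mathcal B$ are regular on $G$. The function (3.2) belongs to $\bar{\mathbf k}(X)$, and its differential is an invariant form. So $G=\mathbb G_a$ with coordinate $F$.

Every $\tilde F\in\mathcal I$ is therefore integral over $\bar{\mathbf k}[F]$. By (2.3), its derivatives $d^l\tilde F/dF^l$ lie in the $\mathbf k$-span of $\mathcal I$, so they are integral too. An algebraic function with this property has no finite branch points and no finite poles. So $\tilde F$ is a polynomial in $F$. Its coefficients, computed by differentiation, are constants of $L$ and hence lie in $\mathbf k$.

Suppose an irreducible polynomial $d(h_1,\dots,h_n)$ occurs in their denominators. Clearing denominators, we see that on $d=0$ the function $F$ satisfies a nontrivial polynomial equation with coefficients depending on $h$ only. So $P=0$ on $d=0$. By (3.1), $S\sqrt{h(\lambda)}$ is then constant in $\lambda$. For $S\ne0$ this happens only when $h(\lambda)$ is constant or proportional to $(\lambda-e)^{n-1}$, and these $h$ do not fill a hypersurface. So $d$ divides $S$, contrary to the choice of $S$. ∎

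## 7 Quantization of superintegrable Benenti systems

Fix $\hbar\ne0$. The minimal quantization of (2.1) in the metric of $h_1$ consists of the operators $\hat h_j$ determined by
$$\sum_j\lambda_i^{n-j}\hat h_j=-\frac{\hbar^2}2\left(f_i\frac{\partial^2}{\partial\lambda_i^2}+\frac12f_i'\frac{\partial}{\partial\lambda_i}\right)-\sigma_i.$$
These operators commute [3, 4].

Let $\hat{\mathcal A}$ be the algebra of all differential operators with holomorphic coefficients that commute with $\hat h_1$. Let $n+\hat r$ be the largest number of its elements whose ordered monomials are linearly independent. This is the sense in which we understand algebraic independence of operators.

**Theorem 7.1.** *For $n\ge4$ and arbitrary $f_i,\sigma_i$, the number $\hat r$ is $0$, $1$ or $n-1$.*

1. *If $\hat r=n-1$, then all $f_i$ equal one polynomial of degree at most $n+1$. In particular, the metric has constant curvature.*
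2. *If $\hat r=1$, then the $f_i$ are as in* (I) *or* (II).
3. *If* (R) *holds, then $\hat r=n-1$, and the additional operators can be taken of second order.*

*Proof.* The principal symbols of the elements of $\hat{\mathcal A}$ span a graded algebra $\mathcal A$ of integrals of the system with $\sigma_i=0$. Since $\hat{\mathcal A}$ contains the $\hat h_j$ and is closed under commutators, $\mathcal A$ is admissible.

Operators with independent symbols have independent ordered monomials, so $\hat r\ge r(\mathcal A)$. Conversely, the ordered monomials of degree at most $\ell$ in $n+\hat r$ independent operators span a space of dimension at least $c\,\ell^{n+\hat r}$, with $c>0$. They have order $O(\ell)$. Passing to symbols preserves the dimension, so Lemma 2.2 gives $\hat r\le r(\mathcal A)$.

Proposition 3.2 now yields the three possible values and statements (1) and (2). The metric in (1) has constant curvature by [5, Remark 2.1].

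For (3) we use Carter's criterion [3, 9]. The minimal quantization of a quadratic integral with Killing tensor $K$ commutes with $\hat h_1$ if the commutator of $K$ with the Ricci tensor is divergence free. In constant curvature this commutator vanishes. So all the quadratic integrals of Section 3 can be quantized, and $2n-1$ of them have independent principal symbols. ∎

Thus a Benenti metric of dimension $n\ge4$ admits a quantum separable Hamiltonian with two additional independent symmetries if and only if its functions $f_i$ are one polynomial of degree at most $n+1$.

**Remark 7.2.** Suppose that the additional operators are polynomials in $\hbar$ and $\hbar\,\partial/\partial\lambda_i$, commute with $\hat h_1$ for all $\hbar$, and have classical limits that are independent together with the $h_j$. Then Theorem 3.1 applies to the limits, and (R) is necessary and sufficient for maximal quantum superintegrability. For a single fixed $\hbar$, Theorem 7.1 determines the metric, but we have not proved that the potential must satisfy (R). We also leave open whether the integrals (3.2) of degree greater than one have quantum counterparts.
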